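\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Computing Sparse Invariants of Polynomial Differential Equations without Degree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strongest algebraic invariant of a system of polynomial differential equations collects all polynomial relations that hold along a trajectory. It subsumes backward differential bisimulation, and no algorithm is known to compute it. The complete methods available for arbitrary systems need a bound on the degree of the relations. We prove that a bound on the number of terms is enough. Given an initial value problem in any dimension and a number $s$, our algorithm returns an inductive invariant that entails every invariant expressible with $s$ terms, whatever its degree, its coefficients, and its number of auxiliary variables. This covers all polynomials computed with a bounded number of additions and arbitrarily many multiplications. As a consequence, in every dimension one can either find a rational first integral or certify that there is none with a given number of additions. For inductive invariants made of monomial relations, which generalize backward differential equivalence, we give a polynomial-time algorithm.
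\end{abstract}

\section{Introduction}\label{sec:intro}

Ordinary differential equations (ODEs) with polynomial right-hand sides describe chemical reaction networks, epidemics, and the continuous modes of hybrid systems. Their solutions are rarely available in closed form. Much of their exact analysis therefore rests on \emph{invariants}, that is, relations among the variables that hold along a trajectory. Invariants are used to eliminate variables, to compare models, and to prove safety.

The simplest invariants are equalities between variables. Backward differential equivalence (BDE) finds such equalities by partition refinement~\cite{popl16,pnas17}, and Bacci et al.\ showed how to find them locally by means of couplings~\cite{lics21}. Both methods run in polynomial time, and both capture only a fragment of the \emph{strongest algebraic invariant}, the set of all polynomial relations satisfied by the trajectory.

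Computing the strongest algebraic invariant is an open problem~\cite[Problem~1]{boreale20}. Boreale solved it relative to a template: for every $e$, one can compute all invariants of degree at most $e$~\cite{boreale19,boreale20}. The obstacle to going further is that no bound on $e$ is known. This is a higher-dimensional form of a question of Poincar\'e, whose planar case for rational first integrals was settled only recently~\cite{hlz}.

High degrees occur in very small models. A network with two reactions and rate constants $100$ and $101$ has an invariant of degree $101$ (Example~\ref{ex:crn}), and quadratic systems may need doubly exponential degree (Section~\ref{sec:doubleexp}). In both cases the invariant fits on one line. This suggests measuring invariants by their number of terms. However, the invariants with $s$ terms do not lie in any finite-dimensional space, and their exponents are integer unknowns. In fact, instantiating a template with symbolic exponents is undecidable (Proposition~\ref{prop:h10}).

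In this paper we show that all these invariants can nevertheless be captured at once. Call a set \emph{$s$-sparse} if it is a projection of the solution set of a polynomial system with at most $s$ terms in total. Our main result (Theorem~\ref{thm:main}) is an algorithm with the following specification.
\begin{quote}
Given a polynomial initial value problem and a number $s$, it computes an inductive variety that contains the trajectory and lies in the closure of every $s$-sparse set containing the trajectory.
\end{quote}
There is no hypothesis on the dimension, the singularities, or the solvability of the ODE. The algorithm extends to algebraic preconditions and to rational first integrals (Corollaries~\ref{cor:pre} and~\ref{cor:fi}). To our knowledge, it is the first procedure for arbitrary polynomial ODEs that is complete for invariants of bounded sparsity or bounded additive complexity.

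Our approach first allows the exponents to be complex numbers. The exponents that give a new relation then form a computable constructible set. This relaxation is too generous, since $x_2=x_1^{\sqrt2}$ has no algebraic consequence. On the other hand, looking for rational points in the set is a Diophantine problem. We use a condition that lies between the two: the set should contain the generic point of an absolutely irreducible variety defined over $\Q$. Such a point may have transcendental coordinates. We prove that it still forces the existence of a new \emph{polynomial} invariant, which a search by increasing degree then finds.

We also treat separately the inductive invariants made of monomial relations $x^a=c$. They admit a fixed-point characterization in the style of bisimulation, which gives a polynomial-time algorithm (Theorem~\ref{thm:toric}).

We do not solve the unrestricted problem. Our output equals the strongest invariant once $s$ is large enough, but we have no bound on that $s$. We also give no complexity bound for the general algorithm.

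\paragraph*{Further Related Work}
Template methods for ODEs go back to~\cite{ssm08} and include~\cite{gp14,boreale20}. All algebraic relations are computable for linear systems~\cite{hrushovski,mopw} and for explicitly given elementary functions~\cite{risch}. The method of Prelle and Singer~\cite{ps83} produces first integrals of unbounded degree, provided they are products of powers of Darboux polynomials of bounded degree.

Our differential-algebraic tool is the method of Ax~\cite{ax71}, in the form given by Rosenlicht~\cite{rosenlicht}. The idea of replacing integer exponents by arbitrary constants, so as to handle all subtori uniformly, is familiar from the work of Zilber~\cite{zilber} and Kirby~\cite{kirby}. Grigoriev and Karpinski used indeterminate exponents to compute the additive complexity, with root extraction, of a given function~\cite{gk98}. In those works the algebraic object is part of the input, whereas here it is the unknown closure of a trajectory. The descent to components defined over $\Q$ adapts a standard procedure from the theory of finite fields~\cite{ax68}.

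For an ideal given by generators, containment of a binomial is decidable~\cite{jkk} and containment of a trinomial is not~\cite{bhk}. Monomial relations in reaction networks have been studied for steady states~\cite{toricity,fh}. We consider them along trajectories.

\paragraph*{Synopsis}
Section~\ref{sec:prelim} defines sparse invariants and states the results we rely on. Section~\ref{sec:powers} studies relations with non-integer exponents. Section~\ref{sec:exponents} turns them into a test for missing invariants. Section~\ref{sec:alg} gives the algorithms, and Section~\ref{sec:app} works out examples. Proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation}
Let $x=(x_1,\dots,x_n)$. Products, quotients, exponentials, and logarithms of vectors are taken coordinatewise, and $x^a=\prod_i x_i^{a_i}$. A \emph{term} is a monomial times a nonzero complex number. A \emph{constructible} set is a Boolean combination of varieties, and $\overline S$ denotes the Zariski closure of $S$. A \emph{coset} is a translate of a subtorus of $(\C^\times)^N$. Equivalently, it is a set $z\cdot\exp(\ker\Lambda)$, where $\Lambda$ is an integer $N\times N$ matrix and the kernel is taken in $\C^N$.

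Inputs have coefficients in a field $k\subseteq\C$ which is the algebraic closure of an explicitly presented, finitely generated field. The main case is $k=\Qbar$. We freely use standard algorithms over $k$ for elimination, closure, and irreducible decomposition, and for finding $\Q$-linear relations among elements of $k$.

\paragraph*{Polynomial vector fields}
Fix $f\in k[x]^n$ and $\xi\in k^n$. The problem $\dot v=f(v)$, $v(0)=\xi$ has a unique solution $v\in k[[t]]^n$, which converges near $t=0$. The \emph{Lie derivative} of $p$ is $\Lie p=\sum_i f_i\,\partial p/\partial x_i$.

\begin{example}\label{ex:crn}
Consider two consecutive reactions that compete for a species $B$:
\[
A+B\xrightarrow{100}C,\qquad C+B\xrightarrow{101}\emptyset .
\]
Under mass-action kinetics the vector field is
\begin{align*}
f_A&=-100AB,\\
f_B&=-100AB-101CB,\\
f_C&=100AB-101CB .
\end{align*}
We start from $A=1$, $B=2$, $C=0$. The polynomial $y=A-C/100$ satisfies $\Lie y=-101By$. Hence $y^{100}=A^{101}$ along the trajectory. We also have $B=2A+C$.
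\end{example}

\paragraph*{Invariants}
Let $I=\{p\in\C[x]\mid p(v)=0\}$. This is a prime ideal, closed under $\Lie$. Its variety $W$ is the \emph{strongest algebraic invariant}. A constructible set $S\subseteq\C^n$ is an \emph{invariant} if $v(t)\in S$ for all sufficiently small $t>0$. Since $v$ is analytic, this means that the tuple $v$ satisfies a quantifier-free formula defining $S$. Equivalently, $S$ contains a nonempty Zariski open subset of $W$. A variety is \emph{inductive} if its ideal is closed under $\Lie$.

The next lemma is known~\cite{ny99,boreale20}. We recall its proof in the Appendix.

\begin{lemma}\label{lem:template}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item For every $e$, the space of elements of $I$ of degree at most $e$ has a computable basis in $k[x]$.
\item Given a variety $Y\supseteq W$ over $k$, one can compute an irreducible inductive variety $\textsc{Refine}(Y)$ over $k$ that lies between $W$ and $Y$.
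\end{enumerate}
\end{lemma}

\paragraph*{Sparse sets}
We now define the class of invariants that we want to capture.

\begin{definition}[Sparse set]\label{def:sparse}
A set $S\subseteq\C^n$ is \emph{$s$-sparse} if
\[
S=\{x\mid \exists y\in\C^m.\ p_1(x,y)=\dots=p_h(x,y)=0\}
\]
for polynomials $p_1,\dots,p_h\in\C[x,y]$ that have at most $s$ terms in total.
\end{definition}

Neither $m$ nor the degrees are restricted. The class is closely related to additive complexity. We say that a polynomial $p$ \emph{has $\sigma$ additions} if a straight-line program computes it from the variables and complex constants, using at most $\sigma$ additions and any number of multiplications. Name the result of each addition by an auxiliary variable. Each such variable is then a sum of two terms, and $p$ is a single term. Thus the zero set of $p$ is $(3\sigma+1)$-sparse.

\begin{example}\label{ex:sparse}
In Example~\ref{ex:crn}, the equations
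\[
y=A-C/100,\qquad y^{100}=A^{101},\qquad B=2A+C
\]
define an irreducible $8$-sparse curve, which is therefore $W$. It is a plane curve of degree $101$. So every element of $I$ of degree at most $100$ is a multiple of $B-2A-C$.
\end{example}

A natural attempt is to enumerate the possible shapes of a sparse system and solve for the exponents. Call \emph{symbolic template} a system as in Definition~\ref{def:sparse}, with integer coefficients, in which exponents may be symbols that range over $\mathbb N$. A symbol may occur several times.

\begin{proposition}\label{prop:h10}
It is undecidable whether a symbolic template has an instance that is an invariant, even for the fixed problem $\dot v=v$, $v(0)=1$.
\end{proposition}

\paragraph*{Differential fields}
Let $K=\C(v)\subseteq\C((t))$, with derivation $D=d/dt$. It is the function field of $W$, and its constants are $\C$. We use three classical results.

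\begin{fact}[\cite{marker}]\label{fact:closure}
The field $K$ has a differentially closed extension $\KK$ whose field of constants is $\C$.
\end{fact}

We fix such a $\KK$. It is algebraically closed, and we write $\Kbar$ for the algebraic closure of $K$ in it.

\begin{fact}[\cite{seidenberg,marker}]\label{fact:qe}
The theory of differentially closed fields of characteristic zero has effective quantifier elimination.
\end{fact}

\begin{fact}[\cite{ax71}, {\cite[Section~1]{rosenlicht}}]\label{fact:ros}
Let $K_0\subseteq\KK$ be an algebraically closed subfield. Let $c_1,\dots,c_e\in K_0$ be linearly independent over $\Q$, and let $g_1,\dots,g_e\in\KK^\times$. If $\sum_i c_i\,dg_i/g_i=0$ in the module of differentials $\Omega_{\KK/K_0}$, then every $g_i$ lies in $K_0$.
\end{fact}

\section{Power Relations with Generic Exponents}\label{sec:powers}

For integers $c_i$, the product $\prod_i g_i^{c_i}$ is constant exactly when $\sum_i c_i\,Dg_i/g_i=0$. The second equation makes sense for all complex $c_i$, and its degree does not depend on them. Here we identify complex exponents that behave as rational ones do.

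The groups $G=\KK^\times/\C^\times$ and $G_0=\Kbar^\times/\C^\times$ are divisible and torsion-free, so $G_0\subseteq G$ are vector spaces over $\Q$. All tensor products below are over $\Q$.

\begin{definition}[Power relation]
A \emph{power relation} is an element $\sum_i c_i\otimes g_i$ of $\C\otimes G$ with $\sum_i c_i\,Dg_i/g_i=0$.
\end{definition}

\begin{definition}[Quasi-rational]
A subfield $F\subseteq\C$ is \emph{quasi-rational} if it is linearly disjoint from $k$ over $\Q$. This means that elements of $F$ that are linearly independent over $\Q$ remain so over $k$. A matrix is quasi-rational if its entries generate a quasi-rational field.
\end{definition}

\begin{example}\label{ex:conic}
The field $\Q$ is quasi-rational and $\Q(\sqrt2)$ is not. If $a$ is transcendental over $k$ and $a^2+b^2=-1$, then $\Q(a,b)$ is quasi-rational, although this conic has no rational point.
\end{example}

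Among functions algebraic over the trajectory, quasi-rational exponents give no relations at all.

\begin{lemma}\label{lem:norel}
If $F$ is quasi-rational, then $F\otimes G_0$ contains no nonzero power relation.
\end{lemma}

The next theorem also covers transcendental auxiliary functions. A $\C$-linear derivation $K\to\KK$ is a tangent vector to $W$ at its generic point $v$. Informally, the theorem says that a quasi-rational relation which holds along the flow can be maintained along every direction of $W$.

\begin{theorem}[Extension of derivations]\label{thm:ext}
Let $\Lambda\in\C^{N\times N}$ be quasi-rational, and let $z\in(\KK^\times)^N$ satisfy $\Lambda(Dz/z)=0$. Then every $\C$-linear derivation $\delta\colon K\to\KK$ extends to a derivation of $\KK$ with $\Lambda(\delta z/z)=0$.
\end{theorem}

\begin{remark}
The hypothesis on $\Lambda$ cannot be dropped. Take $z=v=(e^t,e^{\sqrt2t})$, a matrix with row $(\sqrt2,-1)$, and $\delta=\partial/\partial v_1$.
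\end{remark}

\section{From Sparse Invariants to Exponent Sets}\label{sec:exponents}

Throughout this section, $Z\supseteq W$ is an irreducible variety over $k$, which we regard as the invariant found so far. We build a test that fires whenever $Z$ misses a sparse invariant, and that fires only if $Z\ne W$. We assume that no coordinate of $v$ is identically zero. The proof of Theorem~\ref{thm:main} removes this assumption.

\subsection{Patterns}

A sparse system has an additive part, which records the terms that are summed together, and a multiplicative part. Only finitely many additive parts are possible.

\begin{definition}[Pattern]
An \emph{$s$-pattern} is a partition $\Pi$ of $\{1,\dots,r\}$, where $0\le r\le s$. Put $N=n+r$ and
\begin{multline*}
X_\Pi(Z)=\big\{(x,u)\in(\C^\times)^{n}\times(\C^\times)^r \bigm|\\
x\in Z,\ \textstyle\sum_{j\in H}u_j=0\text{ for all }H\in\Pi\big\}.
\end{multline*}
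We write $\pi$ for the projection onto the first $n$ coordinates.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $S$ be an $s$-sparse invariant. Then there are an $s$-pattern $\Pi$, a coset $T\subseteq(\C^\times)^N$, and $u\in(\KK^\times)^r$ such that $\pi(X_\Pi(Z)\cap T)\subseteq S$ and $(v,u)$ is a $\KK$-point of $X_\Pi(Z)\cap T$.
\end{lemma}

\subsection{Thin Points}

The invariant $S$ is new when the projection in Lemma~\ref{lem:normal} is not dense in $Z$. We express this by a rank condition that does not involve the degree of $T$.

Let $\Sigma$ be a smooth locally closed subvariety of $\C^{N\times N}\times X_\Pi(Z)$. For $q=(\Lambda,z)\in\Sigma$ let
\[
\T_q=\{\zeta\mid (0,\zeta)\text{ is tangent to $\Sigma$ at $q$},\ \Lambda(\zeta/z)=0\}.
\]
We can compute a finite partition of $\C^{N\times N}\times X_\Pi(Z)$ into smooth irreducible locally closed \emph{strata} over $k$, on each of which $\dim\T_q$ is constant. To do so, remove from each irreducible component the other components, the singular locus, and the points where the linear system defining $\T_q$ does not have maximal rank. Then repeat on the removed set, which has smaller dimension. We fix one such partition.

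\begin{definition}[Thin points, exponent set]
A point $q$ is \emph{thin} if $\dim\pi(\T_q)<\dim Z$, where $\T_q$ refers to the stratum of $q$. The \emph{exponent set} $\E_\Pi(Z)$ consists of all $\Lambda\in\C^{N\times N}$ for which there is $u\in(\KK^\times)^r$ such that, with $z=(v,u)$,
\[
(\Lambda,z)\text{ is thin}\qquad\text{and}\qquad\Lambda(Dz/z)=0 .
\]
\end{definition}

Being thin is a constructible condition over $k$, expressed by minors. The definition applies the same condition to points over $\KK$.

\begin{lemma}\label{lem:constr}
The set $\E_\Pi(Z)$ is constructible over $k$, and it can be computed from $f$, $\xi$, $Z$, and $\Pi$.
\end{lemma}

The following theorem is the core of our method. Its first item is about rational exponents, while its second item needs only quasi-rational ones.

\begin{theorem}[Exponent test]\label{thm:test}\mbox{}
\begin{enumerate}[label=(\roman*)]
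\item If $Z\not\subseteq\overline S$ for some $s$-sparse invariant $S$, then $\E_\Pi(Z)$ contains a rational matrix for some $s$-pattern $\Pi$.
\item If $\E_\Pi(Z)$ contains a quasi-rational matrix for some pattern $\Pi$, then $Z\neq W$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:lambda}
Let $f=(x_1,\lambda x_2)$, $\xi=(1,1)$, and $Z=\C^2$. Let $\Pi$ be the empty pattern, and stratify by the rank of $\Lambda$. A point is thin exactly when $\Lambda\ne0$. Hence
\[
\E_\Pi(Z)=\{\Lambda\neq0\mid \Lambda\cdot(1,\lambda)^T=0\}.
\]
This set is never empty. It contains a quasi-rational matrix exactly when $\lambda\in\Q$, which is when the trajectory lies on an algebraic curve.
\end{example}

\section{The Algorithm}\label{sec:alg}

By Theorem~\ref{thm:test}, we need a procedure that accepts every constructible set with a rational point and rejects every constructible set without a quasi-rational point. Its answer on the remaining sets does not matter.

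Let $Y$ be a variety over $k$. Write each defining polynomial as $\sum_j b_jp_j$, where the $b_j\in k$ are linearly independent over $\Q$ and the $p_j$ have rational coefficients. Let $Y^\Q$ be the common zero set of all the $p_j$. Then $Y^\Q\subseteq Y$, and the two varieties have the same rational points. Procedure \textsc{Sieve} in Algorithm~\ref{alg:main} applies this operation repeatedly.

\begin{algorithm}[t]
\caption{Computation of sparse invariants}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Sieve}{$E$}
\While{$E\ne\emptyset$}
\State $Y_1,\dots,Y_h\gets$ irreducible components of $\overline E$
\If{$Y_i^\Q=Y_i$ for some $i$}
\State \Return true
\EndIf
\State $E\gets E\cap(Y_1^\Q\cup\dots\cup Y_h^\Q)$
\EndWhile
\State \Return false
\EndProcedure
\Statex
\Procedure{FindSparse}{$f,\xi,s$}
\State $Z\gets\C^n$
\While{$\textsc{Sieve}(\E_\Pi(Z))$ for some $s$-pattern $\Pi$}
\State search $I$ by degree for $p$ with $p|_Z\neq0$ \label{line:search}
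\State $Z\gets\textsc{Refine}(Z\cap\{p=0\})$
\EndWhile
\State \Return $Z$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sieve}
Let $E$ be a constructible set of matrices over $k$. Then $\textsc{Sieve}(E)$ terminates. It returns true if $E$ contains a rational matrix. If it returns true, then $E$ contains a quasi-rational matrix.
\end{lemma}

Procedure \textsc{FindSparse} calls the template method of Lemma~\ref{lem:template} with increasing degree (line~\ref{line:search}). It does so only after the test has shown that this search will succeed. We obtain our main result.

\begin{theorem}[Sparse invariants are computable]\label{thm:main}
Given $f\in k[x]^n$, $\xi\in k^n$, and $s\in\mathbb N$, one can compute an irreducible inductive variety $Z$ over $k$ such that:
\begin{enumerate}[label=(\roman*)]
\item $W\subseteq Z$;
\item $Z\subseteq\overline S$ for every $s$-sparse invariant $S$;
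\item if $W$ is an irreducible component of the closure of some $s$-sparse set, then $Z=W$.
\end{enumerate}
In particular, for $s=3\sigma+1$, every $p\in I$ that has $\sigma$ additions vanishes on $Z$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} does not conflict with Proposition~\ref{prop:h10}. The algorithm never decides whether a particular shape has a valid instance. It may add invariants that are not $s$-sparse, so $Z$ can be stronger than (ii) requires.
\end{remark}

\subsection{Preconditions and First Integrals}

Since $k$ may contain transcendental elements, we can take $\xi$ to be a generic point of a set of initial states. This gives the counterpart of the relativized strongest postconditions of~\cite{boreale20}, with additions in place of degree.

\begin{corollary}\label{cor:pre}
Given $f\in\Qbar[x]^n$, a variety $\Psi\subseteq\C^n$ over $\Qbar$, and $\sigma\in\mathbb N$, one can compute a variety $Z$ with two properties. It contains all trajectories that start in $\Psi$. Every polynomial with $\sigma$ additions that vanishes on these trajectories vanishes on $Z$.
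\end{corollary}

Unknown rate constants are covered by treating them as variables with derivative zero, as in the parameter-independent bisimulations of~\cite{lics21}.

A \emph{rational first integral} is an element $R\in\C(x)\setminus\C$ with $\Lie R=0$. When counting its additions we allow any number of multiplications and divisions.

\begin{corollary}\label{cor:fi}
There is an algorithm that takes $f\in\Qbar[x]^n$ and $\sigma\in\mathbb N$, and either returns a rational first integral of $f$ or correctly reports that none has $\sigma$ additions.
\end{corollary}

\subsection{Monomial Bisimulation}

Inductive invariants that are cosets can be found much faster. Let $f\in\Q[x]^n$ and $\xi\in(\Q\setminus\{0\})^n$. Write
\[
f(x)/x=\textstyle\sum_{m\in M}c_m\,x^m,\qquad \varphi_m=\xi^m c_m ,
\]
with $M\subseteq\mathbb Z^n$ finite and $c_m\in\Q^n$. Each subspace $V\subseteq\Q^n$ determines the coset $T_V=\xi\cdot\exp(\C V)$, and every coset through $\xi$ has this form. It is defined by the relations $x^a=\xi^a$ for the integer vectors $a$ orthogonal to $V$. Write $m\sim_V m'$ if $m-m'$ is orthogonal to $V$, that is, if $x^m$ and $x^{m'}$ are proportional on $T_V$.

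\begin{definition}[Monomial bisimulation]
A subspace $V$ is a \emph{monomial bisimulation} if $\M(V)\subseteq V$, where
\[
\M(V)=\operatorname{span}\Big\{\textstyle\sum_{m\in H}\varphi_m\Bigm| H\in M/{\sim_V}\Big\}.
\]
\end{definition}

Recall that an equivalence $R$ on $\{1,\dots,n\}$ is a BDE if $f$ maps the subspace $\{x\mid x_i=x_j\text{ for all }(i,j)\in R\}$ into itself~\cite{popl16}.

\begin{theorem}\label{thm:toric}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item The field $f$ is tangent to $T_V$ if and only if $V$ is a monomial bisimulation.
\item The least monomial bisimulation is $V^*=\M^n(0)$. It is computable in polynomial time when the exponents of $f$ are written in unary.
\item Let $R$ be a BDE with $\xi_i=\xi_j$ for all $(i,j)\in R$. Then $x_i=x_j$ holds on $T_{V^*}$ for all $(i,j)\in R$.
\end{enumerate}
\end{theorem}

The iteration is a partition refinement that acts on monomials instead of variables. It finds the smallest coset through $\xi$ that is preserved by the flow. A monomial relation that holds only because of other, non-monomial invariants may escape it. Such relations are covered by Theorem~\ref{thm:main}.

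\section{Applications}\label{sec:app}

The examples in this section are worked out by hand. We have not implemented the algorithms.

\subsection{Competing Reactions}

Give the two reactions of Example~\ref{ex:crn} arbitrary coprime positive integer rates $\alpha\ne\beta$. Then $W$ is defined by
\[
y=A-\tfrac{\beta-\alpha}{\alpha}\,C,\qquad y^\alpha=A^\beta,\qquad B=2A+C .
\]
It has degree $\max(\alpha,\beta)$, so no fixed template degree works for all rates. By Theorem~\ref{thm:main}(iii), the single value $s=8$ yields the strongest invariant for every member of the family.

\subsection{Invariants of Doubly Exponential Degree}\label{sec:doubleexp}

Consider the quadratic system with $2h+4$ variables
\begin{align*}
\dot p_0&=1, & \dot p_{j+1}&=p_j^2, & \dot a&=p_h\,a,\\
\dot q_0&=2, & \dot q_{j+1}&=q_j^2, & \dot b&=q_h\,b,
\end{align*}
where $0\le j<h$. The variables $a$ and $b$ start at $1$ and the others at $0$. By induction $q_j=2^{2^j}p_j$, so $b=a^e$ with $e=2^{2^h}$. The $p_j$ and $q_j$ are polynomials in $t$, and $a$ is transcendental over $\C(t)$. Hence the functions $a^ib^j$ with $i<e$ are linearly independent over $\C(t)$. It follows that invariants of degree less than $e$ put no constraint on $a$ and $b$. Theorem~\ref{thm:main} captures $b=a^e$ with $s=2$.

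\subsection{Independent Binding Sites}

Let a protein $A$ bind a ligand $B$ reversibly at $h$ sites. There are $2^h+1$ species, namely $B$ and the complexes $A_w$ for $w\in\{0,1\}^h$. Models of this kind serve as benchmarks in~\cite{lics21}. Suppose that each site has its own pair of rates, which does not depend on the state of the other sites.

BDE need not apply. Take $h=2$, binding and unbinding rates $(2,3)$ at the first site and $(1,5)$ at the second, and all initial values equal to $1$. The initial derivatives of $A_{00},A_{10},A_{01},A_{11},B$ are $5,3,-3,-5,10$, so no two species have the same trajectory. However, $p=A_{00}A_{11}-A_{01}A_{10}$ satisfies $\Lie p=-(3B+8)\,p$.

For general $h$, the tensor $(A_w)$ evolves under a Kronecker sum of $2\times2$ matrices whose entries depend on $B$. So $f$ is tangent to the coset on which $(A_w)$ has rank one. From any positive rational initial state on this coset, Theorem~\ref{thm:toric} returns an invariant of dimension at most $h+2$, without any symmetry between the sites.

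\section{Conclusions and Future Work}

We have shown that the algebraic invariants of a polynomial ODE can be computed under a bound on their number of terms, with no bound on their degree. The proof replaces integer exponents by quasi-rational ones, which can be detected effectively and still guarantee a polynomial invariant. Three problems remain open. The first is to remove the parameter $s$, which would compute the strongest invariant in general. The second is to bound the running time of Algorithm~\ref{alg:main}. The third is to treat other operations of unbounded degree as we have treated powers, for instance multiplication on elliptic curves.

\onecolumn
\appendix
\section*{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:template}]
(i) Let $p_c$ be the polynomial of degree $e$ with indeterminate coefficients $c$, and set $\Lie c=0$. By Hilbert's basis theorem there is $j$ such that $\Lie^{j+1}p_c$ lies in the ideal of $k[c,x]$ generated by $p_c,\dots,\Lie^jp_c$. We find it by testing ideal membership. This ideal is closed under $\Lie$, so it contains all Lie derivatives of $p_c$. Hence, for complex values of $c$, we have $p_c(v)=0$ if and only if $(\Lie^ip_c)(\xi)=0$ for all $i\le j$. These are linear equations in $c$ with coefficients in $k$.

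(ii) In the same way, compute the ideal $J$ generated by the equations of $Y$ and all their Lie derivatives. It is closed under $\Lie$ and contained in $I$. In characteristic zero, the minimal primes of such an ideal are closed under $\Lie$~\cite{seidenberg67}. As $I$ is prime, one of them is contained in $I$, and we can recognize it by (i). Return its variety.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h10}]
It is undecidable whether a system of equations of the forms $a_i=1$, $a_i+a_j=a_l$, and $a_ia_j=a_l$ has a solution in $\mathbb N$~\cite{mat}. For each unknown $a_i$, take an auxiliary variable $y_i$ and the equation $y_i=x^{a_i}$. Translate the three forms into $y_i=x$, $y_iy_j=y_l$, and $y_i^{a_j}=y_l$, respectively. An instance of this template contains $e^t$ for all small $t>0$ exactly when its exponents solve the system.
\end{proof}

For $\eta=\sum_i c_i\otimes g_i\in\C\otimes G$ write $\ell(\eta)=\sum_i c_i\,Dg_i/g_i$ and $\omega(\eta)=\sum_i c_i\,dg_i/g_i$. Both maps are well defined and $\C$-linear, and the power relations form the kernel of $\ell$. The following auxiliary lemma is the argument of Ax~\cite{ax71}.

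\begin{lemma}\label{lem:ax}
Let $K_0$ be $\C$ or $\Kbar$. Let $\eta_1,\dots,\eta_e$ be power relations whose images in $\C\otimes(\KK^\times/K_0^\times)$ are linearly independent over $\C$. Then $\omega(\eta_1),\dots,\omega(\eta_e)$ are linearly independent over $\KK$ in $\Omega_{\KK/K_0}$.
\end{lemma}

\begin{proof}
Since $DK_0\subseteq K_0$, there is an additive map $D^1$ on $\Omega_{\KK/K_0}$ with $D^1(a\,db)=Da\,db+a\,d(Db)$~\cite[Section~1]{rosenlicht}. It satisfies $D^1(dg/g)=d(Dg/g)$. Therefore $D^1\omega(\eta_j)=d\ell(\eta_j)=0$.

Suppose that $\sum_jb_j\,\omega(\eta_j)=0$ is a nontrivial relation over $\KK$. Choose it with as few nonzero coefficients as possible, one of them equal to $1$. Applying $D^1$ gives the shorter relation $\sum_jDb_j\,\omega(\eta_j)=0$. So $Db_j=0$ for all $j$, and $b_j\in\C$ by Fact~\ref{fact:closure}. Thus $\eta=\sum_jb_j\eta_j$ satisfies $\omega(\eta)=0$. Write $\eta=\sum_ic_i\otimes g_i$ with the $c_i$ linearly independent over $\Q$. By Fact~\ref{fact:ros}, every $g_i$ lies in $K_0$. So the image of $\eta$ in $\C\otimes(\KK^\times/K_0^\times)$ is zero, contrary to the hypothesis.
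\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norel}]
Let $P$ be the space of power relations in $\C\otimes G_0$, and let $K_1$ be the algebraic closure of $k(v)$ in $\Kbar$. Note that $DK_1\subseteq K_1$. We proceed in four steps.

\emph{Step 1: only countably many logarithmic derivatives occur in $P$.}
For $\eta\in P$, the form $\omega(\eta)\in\Omega_{\KK/\C}$ lies in the $\KK$-span of $dv_1,\dots,dv_n$. By Lemma~\ref{lem:ax} with $K_0=\C$, we get $\dim_\C P\le n$. Let $\Gamma$ be the smallest $\Q$-subspace of $G_0$ with $P\subseteq\C\otimes\Gamma$. It is finite-dimensional. Hence the set $\Delta=\{Dg/g\mid g\in\Gamma\}$ is countable.

\emph{Step 2: $K_1$ and $\C$ are linearly disjoint over $k$.}
Comparing coefficients of powers of $t$ shows that $k((t))$ and $\C$ are linearly disjoint over $k$. So complex numbers that are algebraically independent over $k$ remain so over $k(v)$, and hence over $K_1$. As $k$ is algebraically closed, this gives $K_1\cap\C=k$. Now take a shortest $K_1$-linear relation among some given complex numbers, with one coefficient equal to $1$. Applying $D$ shows that all its coefficients are constants, so they lie in $k$.

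\emph{Step 3: $\Delta\subseteq K_1$.}
Let $\Theta$ be a transcendence basis of $\C$ over $k$. It is uncountable, and by Step~2 it is also a transcendence basis of $\Kbar$ over $K_1$. Every permutation of $\Theta$ therefore extends to an automorphism $\rho$ of $\Kbar$ over $K_1$. The derivations $\rho^{-1}D\rho$ and $D$ agree on $K_1$ and on $\Theta$, and hence on $\Kbar$. So $\rho$ commutes with $D$ and maps $\C$ onto $\C$. It follows that $c\otimes g\mapsto\rho(c)\otimes\rho(g)$ maps $P$ onto $P$. By the minimality of $\Gamma$ we have $\rho(\Gamma)=\Gamma$, and so $\rho(\Delta)=\Delta$.

Let $h\in\Delta$. It is algebraic over $K_1(\Theta_0)$ for some finite $\Theta_0\subseteq\Theta$. Choose uncountably many automorphisms as above under which the images of $\Theta_0$ are pairwise disjoint. Since $\Delta$ is countable, two of them, $\rho$ and $\rho'$, satisfy $\rho(h)=\rho'(h)$. This element is algebraic over both $K_1(\rho\Theta_0)$ and $K_1(\rho'\Theta_0)$. These two fields are algebraically independent over $K_1$, so $\rho(h)\in K_1$. Hence $h\in K_1$.

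\emph{Step 4: conclusion.}
Let $\eta\in F\otimes G_0$ be a power relation. Write $\eta=\sum_ic_i\otimes g_i$ with $c_i\in F$ linearly independent over $\Q$. Since $\eta\in\C\otimes\Gamma$, each $g_i$ lies in $\Gamma$, and so $Dg_i/g_i\in K_1$ by Step~3. The $c_i$ are linearly independent over $k$ because $F$ is quasi-rational. By Step~2 they are linearly independent over $K_1$. From $\sum_ic_i\,Dg_i/g_i=0$ we get $Dg_i=0$ for all $i$. Thus every $g_i$ is constant, and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $F$ be the field generated by the entries of $\Lambda$. Each row of $\Lambda$ gives a power relation $\sum_i\Lambda_{ji}\otimes z_i\in F\otimes G$. Let $\eta_1,\dots,\eta_e$ be a basis of the $F$-span of these relations. By Lemma~\ref{lem:norel}, this span meets $F\otimes G_0$ only in $0$. So the images of the $\eta_j$ in $F\otimes(G/G_0)$ are linearly independent over $F$. By extension of scalars, they are linearly independent over $\C$ in $\C\otimes(G/G_0)$. Since $G/G_0=\KK^\times/\Kbar^\times$, Lemma~\ref{lem:ax} shows that $\omega(\eta_1),\dots,\omega(\eta_e)$ are linearly independent in $\Omega_{\KK/\Kbar}$.

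Extend $\delta$ in any way to a derivation $\delta_1$ of $\KK$, which is possible in characteristic zero. The derivations of $\KK$ that vanish on $\Kbar$ form the dual space of $\Omega_{\KK/\Kbar}$. By the independence just proved, one of them, say $\delta_2$, satisfies $\omega(\eta_j)(\delta_2)=\omega(\eta_j)(\delta_1)$ for all $j$. Then $\delta_1-\delta_2$ extends $\delta$ and is annihilated by every $\omega(\eta_j)$. It is therefore annihilated by $\sum_i\Lambda_{ji}\,dz_i/z_i$ for every row $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $S$ be defined by $p_1,\dots,p_h$ as in Definition~\ref{def:sparse}. The tuple $v$ satisfies a quantifier-free formula for $S$, and $\KK$ is an algebraically closed extension of $\C$. So there is $w\in\KK^m$ with $p_i(v,w)=0$ for all $i$. For each $j$ with $w_j=0$, substitute $y_j=0$ in the system. The new system has at most $s$ terms and defines a subset of $S$. We may therefore assume that no coordinate of $(v,w)$ is zero.

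Let $\tau_1,\dots,\tau_r$ list the terms of the system. Let $\Pi$ group their indices according to the equation in which they occur. Let $T$ be the image of $(\C^\times)^{n+m}$ under
\[
(x,y)\mapsto\big(x,\tau_1(x,y),\dots,\tau_r(x,y)\big).
\]
This map is a homomorphism of tori followed by a translation, so $T$ is a coset. Every point of $X_\Pi(Z)\cap T$ is the image of some $(x,y)$, and the equations of $X_\Pi(Z)$ say that $(x,y)$ solves the system. Hence $\pi(X_\Pi(Z)\cap T)\subseteq S$. Finally, put $u_j=\tau_j(v,w)$. Then $(v,u)$ satisfies the equations of $T$ and the linear equations of $X_\Pi(Z)$. The tuple $v$ satisfies the equations of $Z$ because $W\subseteq Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:constr}]
Membership of $\Lambda$ in $\E_\Pi(Z)$ is a first-order property of $(\Lambda,v)$ in the differential field $\KK$, with parameters from $k$. By Fact~\ref{fact:qe}, we can compute an equivalent Boolean combination of differential polynomial equations in $\Lambda$ and $v$. The entries of $\Lambda$ and the parameters are constants, and $D^jv_i=(\Lie^jx_i)(v)$. After these substitutions, each equation has the form $p(\Lambda,v)=0$ for an ordinary polynomial $p$ over $k$. For a complex matrix $\Lambda$, such an equation says that $p(\Lambda,x)\in I$. The degree of $p$ in $x$ is known. So Lemma~\ref{lem:template}(i) expresses this membership by linear equations over $k$ on the coefficients of $p(\Lambda,x)$. These are polynomial equations in $\Lambda$.
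\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(i) Take $\Pi$, $T$, and $u$ from Lemma~\ref{lem:normal}. Let $\Lambda$ be an integer matrix such that $T=z\cdot\exp(\ker\Lambda)$ for every $z\in T$. We claim that $q=(\Lambda,z)$ is thin for every complex point $z\in X_\Pi(Z)\cap T$.

Let $\Sigma$ be the stratum of $q$. On a neighbourhood of $q$ in $\Sigma$, consider the holomorphic map
\[
\Phi(\Lambda',z')=\big(\Lambda',\ \Lambda'\log(z'/z)\big).
\]
Its differential at $q'=(\Lambda',z')$ sends a tangent vector $(\Lambda'',\zeta)$ to $\big(\Lambda'',\ \Lambda''\log(z'/z)+\Lambda'(\zeta/z')\big)$. The kernel is $\{0\}\times\T_{q'}$, whose dimension is constant on $\Sigma$. By the constant rank theorem, the fibre $\Phi^{-1}(\Lambda,0)$ is a complex manifold near $q$, with tangent space $\{0\}\times\T_q$ at $q$. Its points satisfy $\Lambda'=\Lambda$ and $\log(z'/z)\in\ker\Lambda$, so they have $z'\in X_\Pi(Z)\cap T$. Thus $(\Lambda',z')\mapsto\pi(z')$ maps the fibre into $S\cap Z$.

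Suppose that $q$ is not thin. Then this map has rank at least $\dim Z$ at $q$. So $S\cap Z$ contains a complex manifold of dimension $\dim Z$. Since $Z$ is irreducible, this gives $Z\subseteq\overline S$, a contradiction. The claim follows.

The claim is an inclusion between constructible sets over $\C$, so it also holds for points over $\KK$. Hence $(\Lambda,z)$ is thin for $z=(v,u)$. For each row $a$ of $\Lambda$, the monomial with exponent vector $a$ is constant on $T$. So $z^a\in\C^\times$, and taking logarithmic derivatives gives $\Lambda(Dz/z)=0$. Therefore $\Lambda\in\E_\Pi(Z)$.

(ii) Let $\Lambda\in\E_\Pi(Z)$ be quasi-rational, with witness $z=(v,u)$. Let $\Sigma$ be the stratum of the $\KK$-point $q=(\Lambda,z)$. Let $\delta\colon K\to\KK$ be a $\C$-linear derivation, and extend it to $\KK$ by Theorem~\ref{thm:ext}, so that $\Lambda(\delta z/z)=0$. We have $\delta\Lambda=0$. For every complex polynomial $p$ that vanishes on $\Sigma$, the chain rule gives
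\[
0=\delta\big(p(q)\big)=dp_q(0,\delta z).
\]
So $(0,\delta z)$ is tangent to $\Sigma$ at $q$. Hence $\delta z\in\T_q$ and $\delta v\in\pi(\T_q)$.

The $\C$-linear derivations $K\to\KK$ form a $\KK$-vector space of dimension $\dim W$, and each is determined by $\delta v$. Therefore $\dim\pi(\T_q)\ge\dim W$. Since $q$ is thin, $\dim W<\dim Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
In an iteration that does not return, each $Y_i^\Q$ is a proper closed subset of the irreducible variety $Y_i$. So $\dim\overline E$ decreases, and the loop terminates. No rational point is ever removed from $E$. Hence the procedure cannot return false if the input has a rational point.

Suppose that it returns true because $Y_i^\Q=Y_i$. Then $Y_i$ is the zero set of polynomials over $\Q$. In characteristic zero, radical ideals stay radical under extension of the base field. So the ideal of $Y_i$ over $k$ is generated by polynomials over $\Q$. Since $\C$ has infinite transcendence degree over $k$, there is a complex point $\Lambda$ of $Y_i$ that is generic over $k$. The natural map $k\otimes\Q[\Lambda]\to k[\Lambda]$ is then an isomorphism, so $\Q(\Lambda)$ is linearly disjoint from $k$. The current set $E$ contains a nonempty open subset of $Y_i$ defined over $k$. Hence it contains $\Lambda$, and so does the input set.
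\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that no coordinate of $v$ is zero, and run \textsc{FindSparse}. By Lemma~\ref{lem:template}(ii), the variety $Z$ is always irreducible, inductive, and defined over $k$, and it contains $W$. There are finitely many $s$-patterns. So the loop condition can be evaluated by Lemmas~\ref{lem:constr} and~\ref{lem:sieve}.

If the condition holds, then $Z\ne W$ by Lemma~\ref{lem:sieve} and Theorem~\ref{thm:test}(ii). So some element of $I$ does not vanish on $Z$. Going through the bases of Lemma~\ref{lem:template}(i) for $e=1,2,\dots$, line~\ref{line:search} finds such an element in $k[x]$. The next line lowers $\dim Z$. Thus the loop runs at most $n$ times.

On exit, no $\E_\Pi(Z)$ contains a rational matrix, by Lemma~\ref{lem:sieve}. Theorem~\ref{thm:test}(i) then gives (ii).

In general, use Lemma~\ref{lem:template}(i) to find the coordinates of $v$ that are zero, and write $v=(v',0)$. Then $v'$ solves the system obtained by setting those variables to zero and dropping their equations. Let $Z'$ be the output for this smaller system, and return $Z=\textsc{Refine}(Z'\times\{0\})$. If $S$ is an $s$-sparse invariant, then $S'=\{x'\mid(x',0)\in S\}$ is an $s$-sparse invariant of the smaller system. So $Z\subseteq\overline{S'}\times\{0\}\subseteq\overline S$.

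For (iii), let $W$ be a component of $\overline S$ with $S$ being $s$-sparse. A constructible set contains a nonempty open subset of each component of its closure, so $S$ is an invariant. Then $W\subseteq Z\subseteq\overline S$ with $Z$ irreducible, which forces $Z=W$. The final assertion follows from (ii), because the zero set of a polynomial with $\sigma$ additions is $(3\sigma+1)$-sparse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pre}]
We may assume that $\Psi$ is irreducible, since we can take the union of the outputs for its components. Let $\xi$ be a generic point of $\Psi$ over $\Qbar$, and let $k$ be the algebraic closure of $\Q(\xi)$. Let $Z_\xi$ be given by Theorem~\ref{thm:main} with $s=3\sigma+1$. By elimination, compute the smallest variety $Z$ over $\Qbar$ that contains $Z_\xi$.

A polynomial vanishes on all trajectories from $\Psi$ exactly when it and all its Lie derivatives vanish on $\Psi$. For a polynomial over $\Qbar$, it is enough that they vanish at $\xi$. This holds for the equations of $Z$, so $Z$ contains all these trajectories.

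Now let $p\in\C[x]$ have $\sigma$ additions and vanish on all trajectories from $\Psi$. Its conjugates under $\mathrm{Aut}(\C/\Qbar)$ have the same two properties. So their common zero set contains $Z_\xi$. This zero set is stable under $\mathrm{Aut}(\C/\Qbar)$ and is therefore defined over $\Qbar$. Hence it contains $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fi}]
Let $\xi$ have algebraically independent coordinates, and apply Theorem~\ref{thm:main} with $s=3\sigma+4$.

Suppose that $Z\ne\C^n$. Then some distinct monomials $m_1,\dots,m_e$ are linearly dependent along $v$. The Wronskian $\det(\Lie^{j-1}m_i)_{i,j}\in\Qbar[x]$ vanishes at $\xi$, so it is the zero polynomial. Hence the $m_i$ are linearly dependent over the constants of the differential field $(\Qbar(x),\Lie)$. They are independent over $\Qbar$, so $\Qbar(x)$ contains a rational first integral. We find one by enumeration.

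It remains to show that $Z\neq\C^n$ whenever some rational first integral $R$ has $\sigma$ additions. The computation of $Z$ depends only on the presentation of $k$, and not on its embedding in $\C$. We may therefore take $\xi$ algebraically independent over the constants used in the program for $R$. Let $y_1,\dots,y_\sigma$ name the results of the additions, omitting any that is identically zero. Each $y_j$ is a sum of at most two Laurent terms in $x$ and the earlier $y_i$, and $R$ is one Laurent term. Take these equations, together with
\[
R=R(\xi)\qquad\text{and}\qquad y_0\,\textstyle\prod_i x_i\prod_{j\geq1} y_j=1,
\]
and clear the monomial denominators. The result defines a $(3\sigma+4)$-sparse set $S$ contained in a level set of $R$. All the $x_i$ and $y_j$ are defined and nonzero at $\xi$, and $R$ is constant along $v$. So $S$ is an invariant, and $Z\subseteq\overline S\ne\C^n$.
\end{proof}

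\begin{proof}[Proof of Theorem~\ref{thm:toric}]
(i) The tangent space of $T_V$ at $x$ is $x\cdot\C V$. So $f$ is tangent to $T_V$ exactly when $f(x)/x\in\C V$ for all $x\in T_V$. For $x=\xi\cdot\exp(\zeta)$ with $\zeta\in\C V$, we have
\[
f(x)/x=\sum_{H\in M/\sim_V}e^{\langle m_H,\zeta\rangle}\sum_{m\in H}\varphi_m ,
\]
where $m_H$ is any element of $H$. The functions $\zeta\mapsto e^{\langle m_H,\zeta\rangle}$ are distinct characters of $\C V$, so they are linearly independent. Hence the sum lies in $\C V$ for all $\zeta$ exactly when every vector $\sum_{m\in H}\varphi_m$ does. These vectors are rational, so this means $\M(V)\subseteq V$.

(ii) If $V\subseteq V'$, then $\sim_{V'}$ refines $\sim_V$, and so $\M(V)\subseteq\M(V')$. The chain $0\subseteq\M(0)\subseteq\M^2(0)\subseteq\cdots$ therefore stays inside every monomial bisimulation. By dimension it is stationary after at most $n$ steps, so $\M^n(0)$ is the least one. The vectors $\varphi_m$ have polynomial bit size. Each iterate is spanned by at most $|M|$ sums of subsets of these vectors, so sizes do not grow from one round to the next. The classes of $\sim_V$ are found by comparing the inner products of the elements of $M$ with the spanning vectors. Each round thus takes polynomial time.

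(iii) Let $V_R=\{\zeta\in\Q^n\mid\zeta_i=\zeta_j\text{ for all }(i,j)\in R\}$. Since $\xi\in V_R$, the coset $T_{V_R}$ consists of the points of $\C V_R$ with nonzero coordinates. As $R$ is a BDE, $f$ is tangent to it. By (i) and (ii) we get $V^*\subseteq V_R$, and hence $T_{V^*}\subseteq T_{V_R}$.
\end{proof}

\end{document}
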